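# Spin modes at finite wave number and sharp bounds on spin relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normal modes of the linearized spin Boltzmann equation for massive fermions, with a mutilated collision operator that conserves total angular momentum. For every mass and every relaxation time with $0\le d\ln\tau_R/d\ln E\le1$, we prove that the ratio of the spin and shear relaxation times lies strictly between $1$ and $5/3$. Both bounds are sharp. For constant $\tau_R$ the ratio is below $1.18$ and returns to $1$ at large mass, so a large mass does not separate the two time scales. For constant $\tau_R$ we also solve the longitudinal spin channels and the shear channel to all orders in the wave number. Each has exactly one mode, which ends at a critical wave number given in closed form. The two spin damping rates enclose the shear rate, and all three lie between $2/\pi$ and $12/\pi^2$ times their second-order values. The four transverse spin modes exist below an explicit wave number and are absent above another.

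## I. Introduction

The polarization of $\Lambda$ hyperons in non-central heavy-ion collisions [1] shows that spin responds to the rotation of the medium. It is less clear how quickly spin equilibrates. If it relaxes much faster than momentum, it can be eliminated from the dynamics. If the two times are comparable, spin and momentum must be evolved together.

Hu [2,3] compared these times using the spin Boltzmann equation of Weickgenannt *et al.* [4]. With total angular momentum taken as a collisional invariant, there are six spin modes besides the five ordinary ones. Ref. [3] gives their frequencies to second order in the wave number for a mutilated collision operator. Numerically, the ratio $\tau_s/\tau_\eta$ of spin and shear relaxation times was found to be slightly above one and to grow with mass. This growth was read as the onset of a separation of scales.

Hu and Xu [5] extended the calculation to $\tau_R\propto E^\lambda$ and saw no clear separation for $0\lesssim\lambda\lesssim1$. In the nonrelativistic limit they also located critical wave numbers at which the spin modes disappear, and they expected the same behavior in a relativistic gas.

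Related work uses a different set of invariants, in which the spin tensor is separately conserved. Spin waves were studied in that setting in Ref. [6], and Singh and Soloviev [7] recently obtained the exact spin correlators of a massless gas. Without spin, poles at finite wave number are known for massless particles [8] and have been analyzed rigorously for the nonrelativistic gas [9,10]. For massive relativistic particles the correlators were studied in Ref. [11], and the critical wave numbers were found numerically in Ref. [12].

In this paper we treat the model of Refs. [3,5] analytically at arbitrary mass. We replace the numerical comparison of time scales by sharp inequalities, and we extend the dispersion relations beyond second order. The longitudinal channels are solved completely. In the transverse channel we confine the disappearance of the modes to an explicit window, but we do not prove that it happens at a single wave number.

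Section II reviews the model, and Sec. III simplifies its invariants. Section IV contains the bounds on spin relaxation, and Sec. V the analysis at finite wave number. We conclude in Sec. VI. We use $k_B=c=\hbar=1$, $g^{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$ and $\epsilon^{0123}=1$. The reduced mass is $z=m/T>0$.

## II. Review of the mutilated collision operator

In Ref. [4] a particle carries a momentum $p^\mu$ and a classical spin $\mathfrak s^\mu$, with $\mathfrak s^2=-3$ and $p\cdot\mathfrak s=0$. Following Refs. [2,3], we assume that collisions conserve $1$, $p^\mu$ and

$$
J^{\mu\nu}=\Delta^\mu p^\nu-\Delta^\nu p^\mu+\tfrac12\Sigma^{\mu\nu},\quad
\Sigma^{\mu\nu}=-\frac{\epsilon^{\mu\nu\alpha\beta}p_\alpha\mathfrak s_\beta}{m},\quad
\Delta^\mu=-\frac{\epsilon^{\mu\nu\alpha\beta}p_\nu\hat t_\alpha\mathfrak s_\beta}{2m(p\cdot\hat t+m)} .
\tag{1}
$$

The background is unpolarized and at rest, with $\hat t=(1,\mathbf 0)$. As in Refs. [3,5], the gradient term $L_2$ of the collision operator is omitted.

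Let $\langle\cdot\rangle$ be the normalized average with weight $e^{-E/T}d^3p$ and the spin measure. It defines the inner product $(\phi,\chi)=\langle\phi^*\chi\rangle$. For a perturbation $\chi\, e^{-i\omega t+ikx^3}$ the transport equation reads

$$
(\omega-ku)\chi=-iL\chi,\qquad u\equiv p^3/E .
\tag{2}
$$

The mutilated operator of Ref. [3] is $L=\gamma(1-P)$, where $P$ is the orthogonal projector on the eleven invariants and $\gamma=1/\tau_R$. For an energy-dependent rate we use the conserving form of Ref. [13],

$$
L\chi=\gamma(E)\,(\chi-P_\gamma\chi).
\tag{3}
$$

Here $P_\gamma$ projects on the invariants orthogonally with respect to $(\phi,\gamma\chi)$. We consider all relaxation times that satisfy

$$
0\le \frac{d\ln\tau_R}{d\ln E}\le1 .
\tag{4}
$$

This class contains the power laws regarded as realistic in Ref. [5].

## III. Collisional invariants

Let $\mathbf s$ be the spin in the particle rest frame. It is uniformly distributed on the sphere $\mathbf s^2=3$, so $s_is_j$ averages to $\delta_{ij}$. With $p=|\mathbf p|$, define

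$$
\mathbf a=\frac{\mathbf p}{E+m},\qquad v=\frac pE,\qquad w=\frac mE .
$$

Split $\mathbf s$ into parts along and across $\mathbf p$. The boost to the fluid frame gives $\Delta^0=0$ and

$$
\boldsymbol\Delta=-\frac{\mathbf a\times\mathbf s}{2m},\qquad
\Sigma^{0i}=-\frac{(\mathbf p\times\mathbf s)_i}{m},\qquad
\Sigma^{ij}=\epsilon_{ijk}\Big(\mathbf s_\parallel+\frac Em\mathbf s_\perp\Big)_k .
$$

Since $\boldsymbol\Delta\times\mathbf p=-(E-m)\mathbf s_\perp/2m$, Eq. (1) becomes

$$
J^{ij}=\tfrac12\epsilon_{ijk}s_k,\qquad J^{0i}=-\tfrac12(\mathbf a\times\mathbf s)_i .
\tag{5}
$$

These are the spin parts of the Poincaré generators in Foldy's canonical form [14].

Put $A=\langle a^2\rangle$ and $N^2=2A/3$. In the numbering of Ref. [3], an orthonormal basis of the spin invariants is

$$
\begin{aligned}
&\psi_6=\frac{a_1s_2-a_2s_1}{N},\qquad
\psi_7=\frac{a_3s_2-a_2s_3}{N},\qquad
\psi_8=\frac{a_3s_1-a_1s_3}{N},\\
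&\psi_9=s_2,\qquad\psi_{10}=s_1,\qquad\psi_{11}=s_3 .
\end{aligned}
\tag{6}
$$

Averaging over the spin and the azimuth shows that every function of $E$ and $u$ is block diagonal on the invariants, with blocks

$$
\{1,E,p^3\},\quad\{p^1\},\quad\{p^2\},\quad\{\psi_6\},\quad\{\psi_{11}\},\quad\{\psi_7,\psi_9\},\quad\{\psi_8,\psi_{10}\}.
$$

The two shear blocks are identical and carry the label $\eta$. The two transverse spin blocks are also identical and carry the label $T$.

We shall use the weighted averages

$$
\langle X\rangle_{11}=\langle X\rangle,\qquad
\langle X\rangle_6=\frac{\langle a^2X\rangle}{\langle a^2\rangle},\qquad
\langle X\rangle_\eta=\frac{\langle p^2X\rangle}{\langle p^2\rangle}.
\tag{7}
$$

The successive ratios of the weights, $a^2$ and $(E+m)^2$, increase with $E$. By Chebyshev's covariance inequality, the three averages of an increasing function of $E$ therefore increase in the order shown. The same holds if all three weights are multiplied by a common positive function.

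## IV. Degenerate perturbation theory and spin relaxation

Let $\chi_0$ be a normalized eigenvector of $PuP$ with eigenvalue $c_0$, lying in one block, and put $h=(u-c_0)\chi_0$. Second-order perturbation theory in Eq. (2) gives

$$
\omega=c_0k-iDk^2,\qquad D=(h,L^{-1}h)=\langle\tau_Rh^2\rangle .
\tag{8}
$$

The last step holds because $h$ is orthogonal to the invariants, so that $L(\tau_Rh)=h$. The block structure prevents mixing between degenerate modes. When $\tau_R$ is unbounded, $D$ is a coefficient of the gradient expansion and need not belong to an isolated pole [15].

The one-dimensional blocks have $c_0=0$, and the angular averages give

$$
D_{11}=\tfrac13\langle\tau_Rv^2\rangle,\qquad
D_6=\tfrac15\langle\tau_Rv^2\rangle_6,\qquad
D_\eta=\tfrac15\langle\tau_Rv^2\rangle_\eta .
\tag{9}
$$

In the transverse block $\chi_0=(\psi_9\pm\psi_7)/\sqrt2$ and $c_0=\pm c_{\rm spin}$, where $c_{\rm spin}=\langle av\rangle/\sqrt{6A}$. The spin average of $(\psi_9\pm\psi_7)^2$ is $1\pm2a_3/N+(a_2^2+a_3^2)/N^2$. With $b=\langle av\rangle/A$ we obtain

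$$
D_T=\Big\langle\tau_R\Big[\frac{v^2}{6}+\frac{a^2v^2}{5A}-\frac{b\,av}{3}+\frac{b^2(A+a^2)}{12}\Big]\Big\rangle .
\tag{10}
$$

Completing squares yields the identity

$$
D_T=\frac14D_{11}+\frac7{12}D_6+\frac1{12}\Big\langle\tau_R\Big[(v-ba)^2+\frac{(av-bA)^2}{A}\Big]\Big\rangle .
\tag{11}
$$

Ref. [3] defines $\tau_s$ as the longest lifetime among the spin modes. Hence

$$
\frac{\tau_s}{\tau_\eta}=\frac{D_\eta}{\min(D_6,D_{11},D_T)} .
$$

To compare the coefficients we integrate by parts, using $dE/dp=v$ and $d\ln a/d\ln p=w$. For the functions $\phi(p)$ needed below,

$$
\langle v\phi\rangle_\alpha=T\Big\langle\phi'+\frac{n_\alpha\phi}{p}\Big\rangle_\alpha,\qquad
n_{11}=2,\quad n_6=2+2w,\quad n_\eta=4 .
\tag{12}
$$

Write $\tau_R=Ef(E)$, so that $f$ is nonincreasing by Eq. (4), and let $f_\alpha=\langle pvf\rangle_\alpha/\langle pv\rangle_\alpha$. Taking $\phi=p$ in Eq. (12) turns Eq. (9) into

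$$
D_{11}=Tf_{11},\qquad D_6=\frac{3+2\langle w\rangle_6}{5}\,Tf_6,\qquad D_\eta=Tf_\eta .
$$

Chebyshev's inequality gives $f_{11}\ge f_6\ge f_\eta$. It also gives $D_6<D_\eta$, because $\tau_Rv^2$ is strictly increasing. Thus

$$
\tfrac35D_\eta<D_6<D_\eta\le D_{11}.
\tag{13}
$$

Inserting this in Eq. (11), we find $D_T>(\tfrac14+\tfrac7{20})D_\eta=\tfrac35D_\eta$. We have proved that, **for every mass and every relaxation time obeying Eq. (4),**

$$
\boxed{\,1<\frac{\tau_s}{\tau_\eta}<\frac53\,}
\tag{14}
$$

Neither bound can be improved. Take $\tau_R\propto E^\lambda$ and let $z\to0$. Then $a,v,b\to1$, so $D_T/D_6\to1$ and $D_{11}/D_6\to5/3$. The remaining averages are Gamma functions, and

$$
\frac{\tau_s}{\tau_\eta}\to\frac{(\lambda+3)(\lambda+4)}{12}.
$$

This equals $1$ at $\lambda=0$ and $5/3$ at $\lambda=1$.

The result also constrains operators that are not of relaxation-time form. Let $\tilde L$ be self-adjoint and invariant under rotations, reflections and spin reversal. Suppose that $\theta_1L\le\tilde L\le\theta_2L$ with $\theta_1>0$, for some $L$ of the class (4). The symmetries again prevent mixing, and the variational formula

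$$
(h,\tilde L^{-1}h)=\sup_\phi\,[\,2(h,\phi)-(\phi,\tilde L\phi)\,]
$$

over real $\phi$ places each coefficient between $D/\theta_2$ and $D/\theta_1$. The ratio for $\tilde L$ then lies between $\theta_1/\theta_2$ and $5\theta_2/3\theta_1$.

We now return to constant $\tau_R$, the case of Ref. [3]. Equation (10) gives $D_T-D_6=\tau_R\langle(v-ba)^2\rangle/6>0$. The slowest spin mode is therefore mode 6 at every mass, and

$$
\frac{\tau_s}{\tau_\eta}=\frac{\langle v^2\rangle_\eta}{\langle v^2\rangle_6}.
$$

Appendix A expresses this ratio through Bessel functions. To bound it, take $\phi=v$ in Eq. (12), which gives $z\langle v^2\rangle_\alpha=\langle w^3+n_\alpha w\rangle_\alpha$. Adding $5\langle v^2\rangle_\alpha=5-5\langle w^2\rangle_\alpha$ to both sides leads to

$$
\frac{\tau_s}{\tau_\eta}=\frac{5+\langle w(1-w)(4-w)\rangle_\eta}{5+\langle w(1-w)(2-w)\rangle_6}.
\tag{15}
$$

On $[0,1]$ the polynomial $w(1-w)(4-w)$ has its maximum at $w=(5-\sqrt{13})/3$, where it is less than $0.9$. Hence

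$$
1<\tau_s/\tau_\eta<1.18\qquad\text{for constant }\tau_R\text{ and all }z .
\tag{16}
$$

As $z\to0$ we have $\langle w^2\rangle_6\sim z^2/2$ and $\langle w^2\rangle_\eta\sim z^2/12$. As $z\to\infty$ both weighted averages of $1-w$ behave as $5/(2z)$. Consequently

$$
\frac{\tau_s}{\tau_\eta}=
\begin{cases}
1+\tfrac5{12}z^2+o(z^2),&z\to0,\\[2pt]
1+z^{-1}+o(z^{-1}),&z\to\infty .
\end{cases}
\tag{17}
$$

The growth seen in Ref. [3] is thus real at small $z$, but it does not continue. The ratio reaches a maximum and returns to one.

## V. Linear mode analysis at finite wave number

Let $\gamma$ be constant and $k>0$. Since $P$ has finite rank, the essential spectrum of Eq. (2) is the segment $\omega\in[-k,k]-i\gamma$. By a mode we mean a square-integrable solution. With

$$
q=\frac k\gamma,\qquad c=\frac{\omega+i\gamma}{k}=x+iy ,
$$

Eq. (2) reads $(c-u)\chi=iP\chi/q$.

Taking the inner product with $\chi$ gives $y\|\chi\|^2=\|P\chi\|^2/q$. If $y=0$, then $P\chi=0$ and $(c-u)\chi=0$, so $\chi=0$. Every mode therefore has $y>0$. Dividing by $c-u$ and projecting on the invariants, we find that the modes correspond exactly to the null vectors of $M(c)+iq$, where

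$$
M_{\alpha\beta}(c)=\Big\langle\frac{\psi_\alpha\psi_\beta}{c-u}\Big\rangle=\int_{-1}^1\frac{R_{\alpha\beta}(u)\,du}{c-u}.
\tag{18}
$$

### A. Longitudinal spin modes and the shear mode

At fixed $p$ the variable $u$ is uniform on $[-v,v]$. With $\Theta$ the step function, the densities $R_{\alpha\alpha}\equiv\varrho_\alpha$ of the one-dimensional blocks are

$$
\varrho_{11}=\Big\langle\frac{\Theta(v-|u|)}{2v}\Big\rangle,\qquad
\varrho_\alpha=\Big\langle\frac{3(v^2-u^2)}{4v^3}\,\Theta(v-|u|)\Big\rangle_\alpha\quad(\alpha=6,\eta).
\tag{19}
$$

Each is an even probability density, strictly decreasing on $[0,1]$. It follows that

$$
\mathrm{Re}\,M_{\alpha\alpha}=\int_0^\infty\big[\varrho_\alpha(x-\zeta)-\varrho_\alpha(x+\zeta)\big]\frac{\zeta\,d\zeta}{\zeta^2+y^2}
$$

has the sign of $x$. All roots of $M_{\alpha\alpha}=-iq$ thus lie on the imaginary axis, as in the Gaussian case [10]. There $M_{\alpha\alpha}=-ig_\alpha(y)$, with

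$$
g_\alpha(y)=\int\frac{y\,\varrho_\alpha(u)\,du}{y^2+u^2}=\int\frac{\varrho_\alpha(y\zeta)\,d\zeta}{1+\zeta^2}.
\tag{20}
$$

The second form shows that $g_\alpha$ decreases strictly from $\pi\varrho_\alpha(0)$ to $0$.

**Each of these channels therefore has exactly one mode for $k<k_\alpha\equiv\pi\gamma\varrho_\alpha(0)$, and none for $k\ge k_\alpha$.** The mode is purely damped, $\omega=-i\Gamma_\alpha$, and its exact dispersion relation is

$$
k=\gamma g_\alpha(y),\qquad\Gamma_\alpha=\gamma\,[1-yg_\alpha(y)],\qquad0<y<\infty .
\tag{21}
$$

Explicitly,

$$
g_{11}=\Big\langle\frac{\arctan(v/y)}{v}\Big\rangle,\qquad
g_\alpha=\frac32\Big\langle\frac{(v^2+y^2)\arctan(v/y)-vy}{v^3}\Big\rangle_\alpha\quad(\alpha=6,\eta).
$$

Since $1-yg_\alpha=\int\varrho_\alpha u^2/(y^2+u^2)\,du$, the rate increases strictly from $0$ to $\gamma$ as $k$ runs from $0$ to $k_\alpha$.

The critical wave numbers follow from the integrals of Appendix A:

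$$
\begin{aligned}
k_{11}&=\frac{\pi\gamma}{2}\Big\langle\frac1v\Big\rangle=\frac{\pi\gamma\,e^{-z}(z^2+2z+2)}{2z^2K_2(z)},\\
k_\eta&=\frac{3\pi\gamma}{4}\Big\langle\frac1v\Big\rangle_\eta=\frac{\pi\gamma\,e^{-z}(z^3+5z^2+12z+12)}{2z^3K_3(z)},\\
k_6&=\frac{3\pi\gamma}{4}\Big\langle\frac1v\Big\rangle_6=\frac{3\pi\gamma\,[\,e^{-z}(z^2+2)-2z^3e^{z}E_1(2z)\,]}{4z^2K_2(z)\,A}.
\end{aligned}
\tag{22}
$$

Here $K_n$ is the modified Bessel function and $E_1$ the exponential integral. As $z\to0$ the three values tend to $\pi\gamma/2$, $3\pi\gamma/4$ and $3\pi\gamma/4$. As $z\to\infty$ all behave as $\gamma\sqrt{\pi z/2}$, which is the value $1.772$ of Ref. [5] in the units used there.

Next we order the channels. The functions $g_6$ and $g_\eta$ are averages of the same function

$$
\frac34\int_{-1}^1\frac{y(1-\mu^2)\,d\mu}{y^2+v^2\mu^2},
$$

which decreases with $v$ and tends to $3\pi/4v$ as $y\to0$. Hence $g_\eta<g_6$.

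The ratio $\varrho_\eta/\varrho_{11}$ is proportional to the mean of $p_\perp^2$ at fixed $u$, where $p_\perp$ is transverse to the wave vector. At fixed $u$, the transverse mass $m_\perp=\sqrt{m^2+p_\perp^2}=E\sqrt{1-u^2}$ has the distribution

$$
m_\perp^2\exp\!\Big(-\frac{m_\perp}{T\sqrt{1-u^2}}\Big)\,dm_\perp,\qquad m_\perp\ge m .
$$

The ratio therefore decreases strictly with $|u|$. So does the kernel $y/(y^2+u^2)$, and Chebyshev's inequality gives $g_{11}<g_\eta$. The same monotonicity gives $\varrho_{11}(0)<\varrho_\eta(0)$.

At fixed $k$, a larger $g$ means a larger root $y$ and a smaller rate $\Gamma=\gamma-ky$. Using also $\langle1/v\rangle_6<\langle1/v\rangle$, we obtain for every mass

$$
\boxed{\,k_{11}<k_\eta<k_6<\tfrac32k_{11},\qquad\Gamma_6(k)<\Gamma_\eta(k)<\Gamma_{11}(k)\,}
\tag{23}
$$

Each inequality between rates holds wherever both modes exist.

The exact rates also remain close to their second-order values. Appendix B proves that, for $\alpha=6,11,\eta$ and all $0<k<k_\alpha$,

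$$
\boxed{\,\frac2\pi\,D_\alpha k^2<\Gamma_\alpha(k)<\frac{12}{\pi^2}\,D_\alpha k^2\,}
\tag{24}
$$

Both constants are sharp. As $k\to k_\alpha$, the lower one is approached for $z\to\infty$, and the upper one by mode 11 for $z\to0$. Combining Eqs. (16), (23) and (24) gives $1<\Gamma_\eta/\Gamma_6<2.3$ for all $k<k_\eta$. The lifetimes of these two modes thus stay comparable at every wavelength.

### B. Transverse spin modes

The transverse block has the densities

$$
R_{99}=\varrho_{11},\qquad R_{79}=\frac{u\,r(u)}{N},\qquad
R_{77}=\Big\langle\frac{3(v^2+u^2)}{8v^3}\,\Theta(v-|u|)\Big\rangle_6,
\tag{25}
$$

where $r(u)=\langle a\,\Theta(v-|u|)/2v^2\rangle$. Its exact dispersion relation is

$$
F(c)\equiv(M_{99}+iq)(M_{77}+iq)-M_{79}^2=0,\qquad y>0 .
\tag{26}
$$

Each zero occurs in two polarizations, and $F(-c^*)=F(c)^*$. Appendix C proves the following for every mass.

- For $0<k\le k_{11}/5$, $F$ has exactly two zeros, counted with multiplicity. There are thus four transverse modes, which are the spin waves of Sec. IV at small $k$.
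- For $k\ge k_6+k_{11}$, $F$ has no zero.

Together with Eq. (23), this shows that the spin sector has exactly six modes for $k\le k_{11}/5$ and none for $k\ge5k_{11}/2$. The disappearance of all spin modes, expected in Ref. [5] on the basis of the nonrelativistic limit, therefore occurs at every mass.

## VI. Summary and outlook

In the canonical spin variable, the spin invariants of the mutilated model reduce to $\mathbf s$ and $\mathbf a\times\mathbf s$. This led to the sharp bound $1<\tau_s/\tau_\eta<5/3$ for all masses and all relaxation times in the class (4). For a constant relaxation time the two time scales differ by less than $18\%$, and they coincide in both the massless and the nonrelativistic limit. Beyond second order, we obtained the exact longitudinal and shear dispersion relations, their end points and their ordering, together with sharp bounds on the error of the second-order formulas.

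We have not shown that the transverse modes disappear at a single wave number inside the window of Sec. V B. The ends of that window and the constant $1.18$ are not claimed to be optimal. All results also rest on the assumption that $J^{\mu\nu}$ is a collisional invariant. Relaxation of a homogeneous spin density through nonlocal collisions [16] is a different mechanism and is not bounded by Eq. (14).

## Appendix A: Thermodynamic integrals

With $t=E/m=\cosh\vartheta$, the average of a function of energy is

$$
\langle X\rangle=\frac z{K_2}\int_0^\infty d\vartheta\;t(t^2-1)\,X\,e^{-zt}.
$$

We have $a^2=(t-1)/(t+1)$, $av=1-w$ and $v^2=1-w^2$. The denominator $t+1$ cancels against the measure. Define

$$
\Lambda=z(K_1-\mathrm{Ki}_1),\qquad \mathrm{Ki}_1=\int_0^\infty \frac{e^{-zt}}{t}\,d\vartheta .
$$

Then $\langle w\rangle=K_1/K_2$, $\langle w^2\rangle=\Lambda/K_2$ and $\langle p^2\rangle=3m^2K_3/(zK_2)$. It follows that

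$$
A=1-\frac{z(K_0-2K_1+K_2)}{K_2},\qquad c_{\rm spin}=\frac{K_2-K_1}{K_2\sqrt{6A}},
$$

$$
\langle v^2\rangle=1-\frac{\Lambda}{K_2},\qquad
\langle v^2\rangle_6=\frac{K_2-2K_1+\Lambda}{AK_2},\qquad
\langle v^2\rangle_\eta=1-\frac{z(K_2-\Lambda)}{3K_3}.
$$

For constant $\tau_R$, these give all the coefficients in Eqs. (9) and (10) in closed form.

For Eq. (22) we use $p^2dp/v=E^2dE$. The integrals for $k_{11}$ and $k_\eta$ are then polynomials times an exponential. The one for $k_6$ follows from

$$
E^2a^2=E^2-2mE+2m^2-\frac{2m^3}{E+m}.
$$

## Appendix B: Bounds on the exact damping rates

We first show that $\varrho_{11}$, $\varrho_6$, $\varrho_\eta$ and $r$ are log-concave functions of $u^2$. Consider

$$
\int_{(1-u^2)^{-1/2}}^\infty\varphi(t)\,e^{-zt}\,dt,\qquad
\varphi=t^2,\quad\frac{t^3}{t+1},\quad\frac{t^4}{(t+1)^2},\quad t^4 .
\tag{B1}
$$

Up to positive constants, these four integrals equal $\varrho_{11}$, $r$, $-d\varrho_6/d(u^2)$ and $-d\varrho_\eta/d(u^2)$.

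Each integrand is log-concave in $t$. The tail integral of a log-concave function is log-concave [17] and decreasing. The lower limit is a convex function of $u^2$, so each integral in Eq. (B1) is log-concave in $u^2$. One more tail integration gives the claim for $\varrho_6$ and $\varrho_\eta$.

Fix $\alpha$ and write $m_2=\int u^2\varrho_\alpha\,du=\gamma D_\alpha$. Let $\varrho_G$ be the centered Gaussian and $\varrho_B$ the centered uniform density, both with variance $m_2$.

By log-concavity, $\varrho_\alpha-\varrho_G$ is positive on a single interval of $u^2$. The kernel $y/(y^2+u^2)$ is strictly convex in $u^2$. Subtract from it the affine function of $u^2$ that agrees with it at the ends of this interval. The result is negative inside the interval and positive outside. The affine function does not contribute, because the two densities have equal norm and variance. Hence $g_\alpha<g_G$. This is the cut argument of Karlin and Novikoff [18].

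Since $\varrho_\alpha$ is decreasing, $\varrho_B-\varrho_\alpha$ is also positive on a single interval of $u^2$. The same argument gives $g_B<g_\alpha$.

For the Gaussian, $g_G=\sqrt{2/m_2}\;e^{X^2}\int_X^\infty e^{-t^2}dt$ with $X=y/\sqrt{2m_2}$. We use the inequality [19, Eq. 7.1.13]

$$
e^{X^2}\int_X^\infty e^{-t^2}dt\le\frac1{X+\sqrt{X^2+4/\pi}}\qquad(X\ge0).
$$

It is equivalent to $1-yg_G\ge(2/\pi)m_2g_G^2$. Since $g_\alpha<g_G$, the strict inequality holds for $g_\alpha$.

For the uniform density, put $y=\sqrt{3m_2}\cot\phi$ with $0<\phi<\pi/2$. Then $g_B=\phi/\sqrt{3m_2}$. The function $(1-\phi\cot\phi)/\phi^2$ has positive Taylor coefficients in $\phi^2$ and equals $4/\pi^2$ at $\phi=\pi/2$. Hence $1-yg_B\le(12/\pi^2)m_2g_B^2$. Since $g_\alpha>g_B$, the strict inequality holds for $g_\alpha$.

Substituting Eq. (21) in these two inequalities gives Eq. (24).

## Appendix C: Zeros of the transverse determinant

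The densities (25) are combinations of tail integrals of the type (B1). They are smooth and vanish for $|u|\ge1$. Thus $M$ extends continuously to the real axis, where $M=H-i\pi R$ with $H$ real and symmetric. The matrix $R(u)$ is positive definite for $|u|<1$, because $\psi_7$ and $\psi_9$ are linearly independent at fixed $u$.

**Large wave numbers.** If $(M+iq)\xi=0$ with $|\xi|=1$ and $y>0$, then

$$
q=\int\frac{y\,\xi^\dagger R(u)\xi}{(x-u)^2+y^2}\,du<\pi\sup_u\mathrm{tr}\,R(u).
$$

Equations (19) and (25) give $R_{99}\le\varrho_{11}(0)$ and $R_{77}\le\varrho_6(0)$. Hence $k<k_{11}+k_6$.

**Small wave numbers.** The matrix $M$ is invertible on the closed upper half plane. Indeed, $\mathrm{Im}\,M$ is definite except on the real rays $|c|\ge1$, where $M$ itself is definite. Since $M=1/c+O(c^{-2})$, the matrix $Y=M^{-1}-c$ is bounded there, and

$$
F=-q^2\det M\,\det(c-i/q+Y).
$$

Let $1/q>\sup\|Y\|$. For $0\le\varepsilon\le1$, the function $\det(c-i/q+\varepsilon Y)$ has no zeros on the real axis or at large $|c|$. By the argument principle, $F$ has exactly two zeros in the upper half plane.

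Because $F\to-q^2$ at infinity, this number can change only at values of $q$ for which $F$ has a real zero $x$. It remains to show that a real zero requires $q>\pi\varrho_{11}(0)/5$. For $|x|\ge1$, $M$ is real and symmetric and there is no zero. By symmetry we may take $0\le x<1$.

**A zero at $x=0$.** Here

$$
F(0)=-(q-\pi R_{99})(q-\pi R_{77})-H_{79}^2 ,
$$

so $q$ must lie between $\pi R_{99}(0)$ and $\pi R_{77}(0)$. Since $R_{77}(0)=\varrho_6(0)/2>\varrho_{11}(0)/2$, the required bound holds.

**A zero at $0<x<1$.** Put $\zeta=x/v$, $Q_0=\frac12\ln\left|\frac{1+\zeta}{1-\zeta}\right|$ and $Q_1=\zeta Q_0-1$. Then

$$
H_{99}=\Big\langle\frac{Q_0}{v}\Big\rangle,\qquad
H_{79}=\Big\langle\frac{aQ_1}{Nv}\Big\rangle,\qquad
H_{77}=\Big\langle\frac{a^2(Q_0+\zeta Q_1)}{2N^2v}\Big\rangle .
$$

We have $Q_0>\min(\zeta,1/\zeta)\ge\zeta/(1+\zeta^2)$. Hence $Q_0+\zeta Q_1>0$, and both diagonal entries of $H$ are positive.

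Also $Q_1<Q_0$. This is immediate for $\zeta<1$, and for $\zeta>1$ it follows from $Q_0-Q_1=\frac12\int_{-1}^1\frac{1-\mu}{\zeta-\mu}d\mu$. Whenever $Q_1>0$ we therefore have

$$
Q_0(Q_0+\zeta Q_1)-2Q_1^2=Q_0^2-Q_1^2+Q_1>0 .
$$

The Cauchy–Schwarz inequality now gives $H_{79}<\sqrt{H_{99}H_{77}}$.

A null vector of $M+iq$ satisfies $\xi^\dagger H\xi=0$, so $H_{79}^2\ge H_{99}H_{77}$. It follows that $H_{79}<0$. The equation $\mathrm{Im}\,F=0$ then gives

$$
q=\pi\,\frac{H_{99}R_{77}+H_{77}R_{99}-2H_{79}R_{79}}{H_{99}+H_{77}}>\pi\min\big(R_{99}(x),R_{77}(x)\big).
\tag{C1}
$$

The sign of $H_{79}$ also restricts $x$. Let $\nu=\ln[r(0)/r(x)]>0$. By the log-concavity proved in Appendix B, $r(u)$ lies above $r(0)e^{-\nu u^2/x^2}$ for $0<u<x$ and below it for $u>x$. Therefore

$$
0<-NH_{79}=\mathrm{P}\!\!\int_0^\infty\frac{2u^2r(u)\,du}{u^2-x^2}
\le r(0)\,x\sqrt{\frac\pi\nu}\,\big[1-2\sqrt\nu\,\mathcal D(\sqrt\nu)\big],
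$$

where $\mathcal D$ is Dawson's integral. The bracket equals $\mathcal D'(\sqrt\nu)$. It is positive only below the maximum of $\mathcal D$, which lies at $0.9241\ldots$ [19, Sec. 7.1]. Thus $\nu<0.855$, and $r(x)>\frac25r(0)$.

Since $\frac12<a/v<1$, we obtain

$$
R_{99}(x)\ge r(x)>\tfrac25r(0)>\tfrac15\varrho_{11}(0).
$$

For the other diagonal entry, $r(x)/r(0)$ is the probability that $v>x$ under the weight $a/v^2$. The ratio $R_{77}(x)/R_{77}(0)$ is at least the probability of the same event under the weight $a^2/v$. The second probability is the larger one, because the ratio $av$ of the weights increases with $v$. Hence

$$
R_{77}(x)>\tfrac25R_{77}(0)=\tfrac15\varrho_6(0)>\tfrac15\varrho_{11}(0).
$$

Equation (C1) now gives $k>k_{11}/5$, which completes the proof.
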